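\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{On a generalized Wirtinger inequality of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq1$ and $p,q,r>1$, let
\[
\alpha_n(p,q,r)=\inf\left\{\frac{\|u^{(n)}\|_p}{\|u\|_q}:\
u\in W^{n,p}_{per}\setminus\{0\},\ \int|u|^{r-2}u=0\right\}.
\]
When $r=q$, we prove for all $n$, $p$, $q$ that the minimizer is unique and antiperiodic. For any $p$, $r$ and all large $n$, we find a number $q_n$ such that
\begin{align*}
\alpha_n(p,q,r)&=\alpha_n(p,q,q)\quad\text{if }q\leq q_n,\\
\alpha_n(p,q,r)&<\alpha_n(p,q,q)\quad\text{if }q>q_n .
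\end{align*}
The minimizer is unique on both sides of $q_n$. The threshold is asymptotic to $(3p-2)r^24^{n-2}$ for odd $n$, and to $p'/2$ times this for even $n$. If $p=r=2$, symmetry breaks between $4^n+1$ and $4^n+6$ in every order.
\end{abstract}

\maketitle

\section{The main results}

We work with real periodic functions, of period $2\pi$ unless stated otherwise. We write $\av{f}$ for the mean of $f$ over a period, and
\[
\|f\|_q=\av{|f|^q}^{1/q},\qquad \varphi_s(t)=|t|^{s-2}t,\qquad p'=\frac{p}{p-1}.
\]
For an integer $n\geq1$ and $p,q,r\in(1,\infty)$, our subject is the best constant
\[
\alpha_n(p,q,r)=\inf\left\{\frac{\|u^{(n)}\|_p}{\|u\|_q}:\
u\in W^{n,p}_{per}\setminus\{0\},\ \av{\varphi_r(u)}=0\right\}.
\]
The constraint forces $u$ to vanish somewhere, so the infimum is positive and attained. A minimizer is called \emph{unique} if it is unique up to a translation and a nonzero factor. A function is \emph{antiperiodic} if $u(x+\pi)=-u(x)$. Such a function satisfies the constraint for every $r$.

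The first theorem holds in every order.

\begin{theorem}\label{T1}
Let $n\geq1$ and $p,q>1$.

(i) The minimizer for $\alpha_n(p,q,q)$ is unique and antiperiodic. A suitable translate of it is even and strictly decreasing on $[0,\pi]$. In particular $\alpha_n(p,q,r)\leq\alpha_n(p,q,q)$ for every $r>1$.

(ii) Given $n$, $p$ and $r\geq2$, this inequality is strict for all large $q$.

(iii) For the constraint $\av{u}=0$ one has
\begin{align*}
\alpha_n(p,q,2)&=\alpha_n(p,q,q)\quad\text{if }p\leq2\leq q\leq(p-1)4^n+1,\\
\alpha_n(2,q,2)&<\alpha_n(2,q,q)\quad\text{if }q\geq4^n+6.
\end{align*}
\end{theorem}

The second theorem describes the transition when the order is large. We set
\[
h(m)=\int_0^m\artanh t\,dt,\qquad |m|\leq1.
\]

\begin{theorem}\label{T2}
Let $p,r>1$. There is $n_0=n_0(p,r)$ such that for each $n\geq n_0$ there is $q_n>1$ with
\begin{align*}
\alpha_n(p,q,r)&=\alpha_n(p,q,q)\quad\text{if }1<q\leq q_n,\\
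\alpha_n(p,q,r)&<\alpha_n(p,q,q)\quad\text{if }q>q_n.
\end{align*}
The minimizer for $\alpha_n(p,q,r)$ is unique for every $q>1$, and it is antiperiodic exactly when $q\leq q_n$. Moreover
\[
\frac{q_n}{4^n}=O(2^{-n})+
\begin{cases}
(3p-2)\,r^2/16&\text{if $n$ is odd},\\
(3p-2)\,p'\,r^2/32&\text{if $n$ is even},
\end{cases}
\]
and for $q>q_n$
\begin{equation}\label{value}
\log\frac{\alpha_n(p,q,q)}{\alpha_n(p,q,r)}
=\max_{0\leq m\leq1}\left\{\frac{m^2}{2q_n}-\frac{h(m)}{q}\right\}+O(8^{-n}).
\end{equation}
The implied constants depend only on $p$ and $r$.
\end{theorem}

\begin{remark}
(i) For $n=1$ the problem is that of Croce-Dacorogna \cite{CD}, whose constant equals $\pi\,2^{1/p-1/q}\alpha_1$. The case $r=q$ is due to Dacorogna-Gangbo-Sub\'{\i}a \cite{DGS}. After \cite{DGS,BKN,BK,N} had dealt with $r=2$, it was shown in \cite{CD} that equality holds for $q\leq rp+r-1$ and fails for $q>(2r-1)p$. Gerasimov-Nazarov \cite{GN} proved that the threshold is $(2r-1)p$. Ghisi-Gobbino-Rovellini \cite{GGR} gave a proof of this without computer assistance. These works rest on solving the Euler-Lagrange equation by a quadrature, which is not available for $n\geq2$.

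(ii) For $n\geq2$, the inequality with $r=q$ is the Bohr-Favard inequality for approximation by constants. Its classical cases are $p=q=2$ and certain endpoint exponents, see \cite{K}. Buslaev-Tikhomirov \cite{BT} proved uniqueness results for equations of the type \eqref{EL} below when $q\leq p$. For $p\leq q$ the spectra of such equations are known to give Bernstein widths, see \cite{F} and its references. The point of Theorem \ref{T1}(i) is the superlinear range $q>p$. There we know of no earlier proof that the periodic minimizer is unique or antiperiodic.

(iii) For $k\geq1$, $\alpha_n(p,q,2)$ is also the best constant in $\alpha\|u^{(k)}\|_q\leq\|u^{(n+k)}\|_p$ for periodic $u$. With clamped boundary conditions and odd $k$, Mukoseeva-Nazarov \cite{MN} conjectured that symmetry breaks at a single value of $q$; see \cite[Conjecture 1]{NS}. Theorem \ref{T2} proves the periodic counterpart in large orders. It does not address the clamped problem.

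(iv) Theorem \ref{T1}(i) shows that the Kolmogorov widths $d_1$ and $d_2$ of the class $\{\|u^{(n)}\|_p\leq1\}$ in $L^q$ both equal $1/\alpha_n(p,q,q)$. The constants give the upper bound. For the lower bound we use the usual antipodal argument. An approximating subspace must contain the constants, so let it be spanned by $1$ and $f$, and let $U$ be the minimizer. The coefficient of $f$ in the best approximation to $U(\cdot+t)$ is continuous and antiperiodic in $t$. It therefore vanishes for some $t$.

(v) Counting zeros along the chain of derivatives is the method of \cite{BT}. Garmanova \cite{G} recently used such counts for the clamped problem. That periodic orbits of a monotone cyclic system have disjoint plane projections goes back to Mallet-Paret-Smith \cite{MPS}. We reprove the case we need, since our system need not be Lipschitz. Combining it with the scaling of the equation is what removes the restriction $q\leq p$. The maximum in \eqref{value} is the Curie-Weiss variational problem, with the maximum and the minimum of $u$ as the two states.

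(vi) Several questions remain open. We do not prove that there is a single threshold when $2\leq n<n_0$, and our $n_0$ is not explicit. Nor do we have a closed formula for $q_n$, or for $\alpha_n(p,q,q)$ when $n\geq2$.
\end{remark}

\section{Proof of the main results}

We establish four lemmas and then deduce the theorems. The first two lemmas serve for Theorem \ref{T1} and the last two for Theorem \ref{T2}.

\begin{lemma}\label{L1}
Let $d_j$, $j\in\mathbb Z/N\mathbb Z$, be $C^1$ functions with a common period which never vanish all at the same point. Assume that $d_j'(x)=0$ if and only if $d_{j+1}(x)=0$. Then each $d_j$ has finitely many zeros in a period, and $d_j$, $d_{j+1}$ have no common zero.
\end{lemma}

\begin{proof}
If the zeros of $d_j$ accumulate at $x_0$, then by Rolle's theorem so do those of $d_{j+1},d_{j+2},\dots$. All the functions then vanish at $x_0$, which is excluded. So the number $z_j$ of zeros of $d_j$ in a period is finite. Let $w_j$ of them be also zeros of $d_{j+1}$. There is a zero of $d_j'$ strictly between two cyclically consecutive zeros of $d_j$, hence $z_{j+1}\geq z_j+w_j$. Summing over $j$ shows that all $w_j$ vanish.
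\end{proof}

Fix $\lambda>0$. By a \emph{solution} we mean a nonzero periodic function $u\in C^n$, of any period, such that
\begin{equation}\label{EL}
v:=\varphi_p(u^{(n)})\in C^n,\qquad(-1)^nv^{(n)}=\lambda\varphi_q(u).
\end{equation}
Translations, $u\mapsto-u$ and $u\mapsto u(-\,\cdot)$ preserve solutions. So does the scaling
\[
u_a(x)=a\,u(a^\theta x),\qquad a>0,\qquad\theta=\frac{q-p}{np}>-1.
\]

\begin{lemma}\label{L2}
Let $u$ and $\tilde u$ be solutions with the same $\lambda$.

(i) If they have a common period and $(u,u')=(\tilde u,\tilde u')$ at one point, then $u=\tilde u$.

(ii) If both have period $2\pi$, then $\tilde u_a$ is a translate of $u$ for some $a>0$.
\end{lemma}

\begin{proof}
\textit{Step 1 (The zeros are simple).} The vector
\[
y=(y_0,\dots,y_{2n-1})=(u,\dots,u^{(n-1)},v,\dots,v^{(n-1)})
\]
solves the cyclic system $y_j'=f_j(y_{j+1})$, $j\in\mathbb Z/2n\mathbb Z$. Here $f_{n-1}=\varphi_{p'}$, $f_{2n-1}=(-1)^n\lambda\varphi_q$, and every other $f_j$ is the identity. Differentiation shows that
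\[
E=\frac{|v|^{p'}}{p'}+\frac{\lambda|u|^q}{q}+\sum_{j=1}^{n-1}(-1)^ju^{(n-j)}v^{(j)}
\]
is constant. Taking its mean and integrating by parts, we get
\[
E=\Big(\frac1{p'}+\frac1q+n-1\Big)\av{|u^{(n)}|^p}>0.
\]
Hence $y$ never vanishes, and Lemma \ref{L1} applies to $y$. Thus $u$ and $v$ have only simple zeros, and $u'$ has finitely many zeros in a period. In particular $|u|^{q-2}$ and $|v|^{p'-2}$ are locally integrable.

\textit{Step 2 (Proof of (i)).} For $s\geq2$ the function $\varphi_s$ is locally Lipschitz. For $1<s<2$, homogeneity gives
\begin{equation}\label{lip}
|\varphi_s(t)-\varphi_s(t')|\leq C_s|t|^{s-2}|t-t'|,\qquad t\neq0 .
\end{equation}
By Step 1 the difference $d=y-\tilde y$ therefore satisfies $|d'|\leq\omega|d|$ with $\omega$ locally integrable. By Gronwall's lemma, $d$ vanishes either identically or nowhere. In the second case Lemma \ref{L1} applies to $d$, because each $f_j$ is injective. But $d_0$ and $d_1$ have a common zero by hypothesis. Hence $d\equiv0$.

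\textit{Step 3 (The phase curves).} Let $\Gamma=\{(u(x),u'(x)):x\in\mathbb R\}$. Applying (i) to $u$ and its translates shows that $\Gamma$ is a Jordan curve, traversed once in a minimal period. It avoids the origin by Step 1.

Since $\av{\varphi_q(u)}=0$, the function $u$ changes sign. So $\Gamma$ crosses the positive vertical half-axis, and it always does so from left to right. Consequently the origin lies inside $\Gamma$. The same holds for the phase curve $\tilde\Gamma_a$ of $\tilde u_a$, which is the image of $\tilde\Gamma_1$ under $(\xi,\eta)\mapsto(a\xi,a^{1+\theta}\eta)$.

\textit{Step 4 (Proof of (ii)).} Let $A_{\rm in}$ and $A_{\rm out}$ be the sets of $a>0$ for which $\tilde\Gamma_a$ meets the inside, respectively the outside, of $\Gamma$. Both are open. The first contains all small $a$ and the second all large $a$.

We claim that they are disjoint. Otherwise their intersection contains some $a$ with $a^\theta$ rational. Then $u$ and $\tilde u_a$ have a common period. Being connected, $\tilde\Gamma_a$ meets $\Gamma$. By (i), $\tilde u_a$ is a translate of $u$. Hence $\tilde\Gamma_a=\Gamma$, a contradiction.

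As $(0,\infty)$ is connected, some $a$ belongs to neither set. For this $a$ we have $\tilde\Gamma_a\subset\Gamma$, so the two Jordan curves coincide. Along either solution $dx=d\xi/\eta$, except at the finitely many points where $\eta=0$. The two solutions therefore run through the curve in the same direction and at the same speed. They differ by a translation.
\end{proof}

For the rest of the preparation we fix $p,r>1$. For $\eps\in[0,1]$, $q=1/\eps\in[1,\infty]$, $|m|\leq1$, and a continuous function $u$ that changes sign, we define
\[
B^\pm(u,\eps)=\log\frac{\|u_\pm\|_q}{\|\cos_+\|_q},\qquad
B(u,m,\eps)=\frac{1+m}2B^++\frac{1-m}2B^- .
\]
Here $u_\pm=\max(\pm u,0)$. The next lemma shows that these quantities remain smooth up to $q=\infty$.

\begin{lemma}\label{L3}
There are an integer $k$ and a neighbourhood $\mathcal U$ of $\cos$ in $C^k_{per}$ such that $B^\pm$ is of class $C^8$ on $\mathcal U\times[0,1]$. For each $s>0$, the maps $u\mapsto\av{u_\pm^s}$ are of class $C^8$ on $\mathcal U$.
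\end{lemma}

\begin{proof}
It is enough to consider $u_+$, since we may replace $u$ by $-u(\cdot+\pi)$.

\textit{Step 1 (A change of variable).} A function $u$ close to $\cos$ has a unique maximum point $x_u$ near $0$, with value $M_u$. On $[-2,2]$ we have $u=M_u(1-(x-x_u)^2G_u)$, where
\[
G_u(x)=-\frac1{M_u}\int_0^1(1-t)\,u''(x_u+t(x-x_u))\,dt>0.
\]
Set $\xi=2\arcsin\big((x-x_u)\sqrt{G_u/2}\big)$, so that $u=M_u\cos\xi$. For $u=\cos$ this gives $\xi=x$. Hence, for $u$ near $\cos$, the map $x\mapsto\xi$ has an inverse $\chi_u$ on $[-\pi/2,\pi/2]$.

Composition, inversion and the implicit definition of $x_u$ are operations of class $C^8$ if one allows the loss of a fixed number of derivatives. So, for $k$ large, the map $u\mapsto(M_u,\chi_u')\in\mathbb R\times C^{18}$ is $C^8$. The assertion on $\av{u_+^s}$ follows from
\[
\av{u_+^s}=\frac{M_u^s}{2\pi}\int_{-\pi/2}^{\pi/2}\chi_u'(\xi)\cos^s\xi\,d\xi .
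\]

\textit{Step 2 (The limit $\eps\to0$).} The same formula gives
\[
B^+=\log M_u+\eps\log\frac{I_\eps(\chi_u')}{I_\eps(1)},\qquad
I_\eps(f)=\frac1{\sqrt{2\pi\eps}}\int_{-\pi/2}^{\pi/2}f(\xi)\cos^{1/\eps}\xi\,d\xi .
\]
Split $f$ with a cut-off function at $\xi=0$. The part away from $0$ contributes a smooth function of $\eps$, all of whose derivatives tend to $0$ with $\eps$.

In the other part substitute $\cos\xi=e^{-t^2/2}$. We obtain the value at $t=0$, and at time $\eps$, of a solution of the heat equation $\partial_\eps=\frac12\partial_t^2$. Its initial datum is compactly supported, of class $C^{18}$, and depends linearly and continuously on $f$. Thus $\eps\mapsto I_\eps$ is $C^8$ from $[0,1]$ to the dual of $C^{18}$, with $I_0(f)=f(0)$. This proves the lemma.
\end{proof}

We now introduce an auxiliary problem in which $n$-fold integration is replaced by a general small kernel. Let $X=C^k_{per}$, and let $\Pi$ be the projection that removes the Fourier components along $1,\cos,\sin$. Put
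\[
Y=\Pi C^{2k}_{per},\qquad
\mathcal G=\{g\in L^p:(I-\Pi)g=\cos\},\qquad
(\rho*g)(x)=\av{\rho(x-\cdot)g}.
\]
For $z\in\Pi X$, let $c(z)$ be the constant for which $u=c(z)+\cos+z$ satisfies $\av{\varphi_r(u)}=0$. Comparison with $\cos$ shows that $|c(z)|\leq\|z\|_\infty$. Put $\beta(z,m,\eps)=B(u,m,\eps)$. By Lemma \ref{L3} and the implicit function theorem, $c$ and $\beta$ are $C^8$ near $z=0$.

For $\rho\in Y$ we define
\begin{equation}\label{F}
F(\rho,m,\eps)=\sup_{g\in\mathcal G}\big\{\beta(\rho*g,m,\eps)-\log\|g\|_p\big\}.
\end{equation}
The kernel that corresponds to order $n$ is
\[
\rho_n(x)=2\sum_{l\geq2}l^{-n}\cos\Big(lx+(l-1)\frac{n\pi}2\Big).
\]
For large $n$ it belongs to $Y$, with norm $O(2^{-n})$.

\begin{lemma}\label{L4}
Let $n$ be large, $|m|\leq1$ and $\eps\in[0,1]$.

(i) For $\rho=\rho_n$ the supremum in \eqref{F} is attained at exactly one $g$. This $g$ is antiperiodic if $m=0$.

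(ii) $F(\rho_n,m,\eps)$ is even in $m$, and $\partial_mF(\rho_n,m,\eps)=4^{-n}mP_n(m,\eps)$ with
\[
P_n(m,\eps)=\kappa\,b(\eps)^2+O(2^{-n})\quad\text{in }C^2([-1,1]\times[0,1]).
\]
Here $b\in C^2[0,1]$ does not depend on $n$, $b(0)=2/r$, and
\[
\kappa=\frac4{3p-2}\ \text{ for odd }n,\qquad
\kappa=\frac8{(3p-2)p'}\ \text{ for even }n.
\]
\end{lemma}

\begin{proof}
In Steps 1 to 3, $\rho$ is an arbitrary small element of $Y$. All estimates are uniform in $(m,\eps)$. We write $s=p'$, and $\beta'$ for the derivative of $\beta$ in $z$.

\textit{Step 1 (Existence and Euler-Lagrange system).} The choice $g=\cos$ gives $F\geq0$. Since $\|\cos_+\|_q\geq1/\pi$, we also have
\[
\beta(\rho*g)\leq\log\big(\pi(1+2\|\rho\|_\infty\|g\|_p)\big).
\]
If $\|\rho\|_\infty\leq1/(4\pi)$, we may therefore restrict \eqref{F} to $\|g\|_p\leq2\pi$. The convolution is compact, so a maximizer $g$ exists.

For a functional $\ell$ on $\Pi X$, let $(\rho^\sharp\ell)(y)=\ell(\rho(\cdot-y))$. This is a bounded bilinear map of $(\rho,\ell)$ with values in $\Pi X$. Put $W=\varphi_p(g)$ and $z=\rho*g$. Varying $g$ in $\mathcal G$, we find
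\begin{equation}\label{sys}
\Pi W=\av{|W|^s}\,\rho^\sharp\beta'(z),\qquad
(I-\Pi)\varphi_s(W)=\cos,\qquad
z=\rho*\varphi_s(W).
\end{equation}
In particular $W\in X$.

\textit{Step 2 (Uniqueness and smoothness).} As $\rho\to0$, both $z$ and $\Pi W$ tend to $0$ in $X$, while $(I-\Pi)W$ stays bounded. Any limit point $T$ of $W$ lies in the span of $1,\cos,\sin$ and satisfies $(I-\Pi)\varphi_s(T)=\cos$. Since $\varphi_s$ is strictly increasing, there is only one such $T$, namely
\[
W_0=\nu\cos,\qquad\nu^{s-1}=\frac1{2\av{|\cos|^s}}.
\]
Thus $(W,z)\to(W_0,0)$.

Regarded as an element of $X^*$, $\varphi_s(W)$ is the derivative of $\av{|W|^s}/s$. By Lemma \ref{L3} it is a $C^7$ function of $W$ near $W_0$. Its derivative at $W_0$ is multiplication by
\[
w=(s-1)|W_0|^{s-2}\in L^1.
\]
For $s<2$ this follows from \eqref{lip} and dominated convergence.

So \eqref{sys} is a $C^7$ system on $X\times\Pi X$. At $\rho=0$ its linearization at $(W_0,0)$ is
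\[
(\dot W,\dot z)\mapsto\big(\Pi\dot W,\ (I-\Pi)(w\dot W),\ \dot z\big).
\]
This is an isomorphism, because $w>0$ almost everywhere. By the implicit function theorem, \eqref{sys} has exactly one solution near $(W_0,0)$ for small $\rho$, and it is a $C^7$ function of $(\rho,m,\eps)$. Hence the maximizer is unique and $F$ is $C^7$.

\textit{Step 3 (Symmetries).} Let $Sf=-f(\cdot+\pi)$. Write $\rho=\rho^o+\rho^e$ for the splitting into odd and even frequencies. We make three observations.

First, $S$ preserves $\mathcal G$, commutes with convolutions and exchanges $B^+$ with $B^-$. So $F$ is even in $m$. For $m=0$, uniqueness gives $Sg=g$. This proves (i).

Second, $(\rho^o-\rho^e)*Sg=\rho*g$. So $F$ is even in $\rho^e$.

Third, if $\rho^e=0$ then $z$ is antiperiodic, $c(z)=0$ and $B^+=B^-$. So in this case $F$ does not depend on $m$.

It follows that
\[
P(\rho,m,\eps)=\frac{\partial_mF}{m}=\int_0^1\partial_m^2F(\rho,tm,\eps)\,dt
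\]
is $C^5$, is even in $\rho^e$, and vanishes for $\rho^e=0$. By Taylor's formula,
\begin{equation}\label{taylor}
P(\rho,\cdot,\cdot)=\tfrac12\,\partial_\rho^2P(0,\cdot,\cdot)[\rho^e,\rho^e]
+O(\|\rho\|_Y\|\rho^e\|_Y^2)
\end{equation}
in $C^2([-1,1]\times[0,1])$.

\textit{Step 4 (The quadratic term).} We have $\rho_n^e=2^{-n}\eta+O(4^{-n})$ in $Y$, where $\eta(x)=2\cos(2x+n\pi/2)$. In view of \eqref{taylor}, assertion (ii) will follow once we show that
\begin{equation}\label{second}
\frac{d^2}{d\delta^2}\Big|_{\delta=0}F(\delta\eta,m,\eps)=\kappa\,b(\eps)^2m^2 .
\end{equation}

We begin with $\beta'(0)$. For $t>1$, under the probability measure proportional to $|\cos x|^{t-2}dx$, integration by parts gives
\begin{equation}\label{mom}
\mathbb E\cos^2x=\frac{t-1}t,\qquad\mathbb E\cos^4x=\frac{t^2-1}{t(t+2)}.
\end{equation}
With $t=r$ we obtain $c'(0)[\cos2x]=-(r-2)/r$. By parity, $c'(0)[\sin2x]=0$. On $\pi$-periodic directions the derivatives of $B^+$ and $B^-$ at $\cos$ are opposite. Therefore
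\[
\beta'(0)[\cos2x]=m\,b(\eps),\qquad\beta'(0)[\sin2x]=0,
\]
where
\[
b(\eps)=\partial_uB^+(\cos,\eps)\Big[\cos2x-\frac{r-2}r\Big].
\]
Since $B^+(u,0)=\log\max u$, we get $b(0)=2/r$. We also get
\[
\psi(y):=\big(\eta^\sharp\beta'(0)\big)(y)=2m\,b(\eps)\cos(2y-n\pi/2).
\]

Now take $\rho=\delta\eta$, and let a dot denote $d/d\delta$ at $\delta=0$. Because $g$ is a maximizer, $dF/d\delta=\beta'(z)[\eta*g]$. At $\delta=0$ the function $g$ is antiperiodic, so that $\eta*g=0$. Hence $\ddot F=\av{\psi\dot g}$, with $\dot g=w\dot W$.

Differentiating \eqref{sys} gives $\Pi\dot W=\av{|W_0|^s}\psi$ and $(I-\Pi)(w\dot W)=0$. The solution is
\[
\dot W=\av{|W_0|^s}\Big(\psi-\frac{\av{w\psi}}{\av{w}}\Big).
\]
Let $\operatorname{Var}$ be the variance for the measure in \eqref{mom} with $t=s$. Using $(s-1)\av{|\cos|^{s-2}}=s\av{|\cos|^s}$ and the value of $\nu$, we arrive at
\[
\ddot F=\av{|W_0|^s}\av{w}\operatorname{Var}\psi=\frac s4\operatorname{Var}\psi .
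\]
Finally, \eqref{mom} yields
\[
s\operatorname{Var}(\sin2y)=\frac{4(s-1)}{s+2},\qquad
s\operatorname{Var}(\cos2y)=\frac{8(s-1)}{s(s+2)}.
\]
As $(s+2)/(s-1)=3p-2$, these are the values of $\kappa$ for odd and for even $n$. This proves \eqref{second}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{T1}]
\textit{Step 1 (Proof of (i)).} Let $\alpha=\alpha_n(p,q,q)$, and let $u$ be a minimizer with $\|u\|_q=1$. Any $f\in W^{n,p}_{per}$ satisfies the constraint after subtraction of a suitable constant $c$. Since $\av{\varphi_q(u)}=0$, H\"older's inequality gives
\[
\|f^{(n)}\|_p\geq\alpha\|f-c\|_q\geq\alpha\av{\varphi_q(u)f},
\]
with equality for $f=u$. Differentiating at $f=u$, we see that $u$ solves \eqref{EL} with $\lambda=\alpha^p$.

Let $\tilde u$ be a second minimizer with $\|\tilde u\|_q=1$. By Lemma \ref{L2}(ii), some $\tilde u_a$ is a translate of $u$. Comparing the means of the $q$-th powers gives $a=1$. This proves uniqueness.

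The minimal period of $u$ is $2\pi$. Indeed, if $u(x)=f(lx)$ with $l\geq2$ and $f$ of period $2\pi$, then $f$ has a smaller quotient. Taking $\tilde u=-u$ above, we get $-u=u(\cdot+t)$ for some $t$. Then $2t$ is a period and $t$ is not, so $t=\pi$ modulo $2\pi$.

By Lemma \ref{L2}(i), $u$ is even about each of its critical points. Place a maximum at $0$. A critical point $x_0\in(0,\pi)$ would make $2x_0$ a period. Hence $u'<0$ on $(0,\pi)$, and (i) is proved.

From now on we use that $\alpha_n(p,q,q)$ is the minimum of the quotient over antiperiodic functions.

\textit{Step 2 (Proof of (ii)).} Let $f$ maximize $f(0)$ among antiperiodic functions with $\|f^{(n)}\|_p\leq1$. Then $1/\alpha_n(p,q,q)\leq f(0)$ for all $q$. Choose $c(\delta)$ so that $u=f+\delta\cos2x+c(\delta)$ satisfies the constraint. Since $r\geq2$,
\[
c(\delta)=-\gamma\delta+o(\delta),\qquad
\gamma=\frac{\av{|f|^{r-2}\cos2x}}{\av{|f|^{r-2}}}<1.
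\]
The norm $\|u^{(n)}\|_p$ is even and differentiable in $\delta$, so it equals $1+o(\delta)$. Thus $\|u\|_\infty/\|u^{(n)}\|_p>f(0)$ for some small $\delta>0$. The same inequality holds with $\|u\|_q$ when $q$ is large, and (ii) follows.

\textit{Step 3 (The equality in (iii)).} We use the inequality of Ball-Carlen-Lieb \cite{BCL}. For $1<t\leq2$ it reads
\[
\Big(\frac{\|f+e\|_t^t+\|f-e\|_t^t}2\Big)^{2/t}\geq\|f\|_t^2+(t-1)\|e\|_t^2,
\]
and it is reversed for $t\geq2$.

Let $u$ be a minimizer for $\alpha=\alpha_n(p,q,2)$. Write $u=f+e$ with $f$ antiperiodic and $e$ of period $\pi$. Then $\av{e}=0$, and $f-e=-u(\cdot+\pi)$. By dilation, $\|e^{(n)}\|_p\geq2^n\alpha\|e\|_q$. In particular $f\neq0$. Therefore
\[
\|f^{(n)}\|_p^2+(p-1)\|e^{(n)}\|_p^2\leq\|u^{(n)}\|_p^2=\alpha^2\|u\|_q^2
\leq\alpha^2\|f\|_q^2+(q-1)4^{-n}\|e^{(n)}\|_p^2.
\]
If $q-1\leq(p-1)4^n$, we conclude that $\|f^{(n)}\|_p\leq\alpha\|f\|_q$. Hence $\alpha_n(p,q,q)\leq\alpha$.

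\textit{Step 4 (The strict inequality in (iii)).} For $n=1$ this is contained in \cite{CD}. Let $n\geq2$, and let $U=\sum_{l\text{ odd}}a_l\cos lx$ be the minimizer of (i) for $p=2$. It satisfies
\[
g:=(-1)^nU^{(2n)}=\lambda\varphi_q(U),\qquad
\lambda=\alpha_n(2,q,q)^2\|U\|_q^{2-q}.
\]
We have $l^{2n}a_l=\frac2l\av{-g'\sin lx}$ and $-g'\sin x\geq0$. Since $|\sin lx|\leq l|\sin x|$, it follows that $l^{2n}|a_l|\leq a_1$. Normalize $a_1=1$. Using also $|\cos lx|\leq l|\cos x|$ for odd $l$, we obtain
\[
U\cos x\leq A\cos^2x,\qquad-U'\sin x\geq D\sin^2x,
\]
where
\[
A=\sum_{l\text{ odd}}l^{1-2n},\qquad D=1-\sum_{l\geq3\text{ odd}}l^{2-2n}.
\]

The potential $V=(q-1)\lambda|U|^{q-2}$ satisfies $VU=(q-1)g$ and $VU'=g'$. Hence
\[
\av{V\cos^2x}\geq\frac{q-1}{2A},\qquad\av{V\sin^2x}\leq\frac1{2D}.
\]
Now $\cos^22x\geq\cos^2x-3\sin^2x$. For the function $u=U+\delta\cos2x$, which has mean zero, we therefore find
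\begin{align*}
\|u^{(n)}\|_2^2-\alpha_n(2,q,q)^2\|u\|_q^2
&=\delta^2\Big(\frac{4^n}2-\av{V\cos^22x}\Big)+o(\delta^2)\\
&\leq\frac{\delta^2}2\Big(4^n+\frac3D-\frac{q-1}A\Big)+o(\delta^2).
\end{align*}
This is negative for small $\delta\neq0$ as soon as $q-1>4^n+4^n(A-1)+3A/D$.

The quantity $4^n(A-1)+3A/D$ decreases with $n$. For $n=2$ we have $A=\frac78\zeta(3)<1.052$ and $D=2-\pi^2/8>0.766$, so it is less than $5$. Thus $q\geq4^n+6$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\eps=1/q$. Throughout, $n$ is large in terms of $p$ and $r$ only.

\textit{Step 1 (Reduction to one variable).} If an admissible $u$ has no first harmonic, then $\|u\|_\infty\leq C2^{-n}\|u^{(n)}\|_p$. Such a function has a larger quotient than $\cos$, so it is not a minimizer.

Any other admissible function becomes $u=c(z)+\cos+z$, with $\Pi z=z$, after a translation and a multiplication by a positive constant. Set $g=u^{(n)}(\cdot-n\pi/2)$. Then $g\in\mathcal G$ and $z=\rho_n*g$. Conversely, every $g\in\mathcal G$ arises in this way.

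Since $\|u\|_q^q=\|u_+\|_q^q+\|u_-\|_q^q$, and $h$ is the Legendre transform of $\log\cosh$,
\[
\log\frac{\|u\|_q}{\|\cos\|_q}
=\eps\log\frac{e^{B^+/\eps}+e^{B^-/\eps}}2
=\max_{|m|\leq1}\{B(u,m,\eps)-\eps h(m)\}.
\]
Exchanging the maxima over $u$ and $m$, we get
\[
-\log\alpha_n(p,q,r)=\log\|\cos\|_q+\max_{|m|\leq1}\Phi(m),\qquad
\Phi(m)=F(\rho_n,m,\eps)-\eps h(m).
\]
By Lemma \ref{L4}(i), each maximum point $m$ of $\Phi$ gives exactly one normalized minimizer, and all minimizers are obtained in this way. The points $m$ and $-m$ give $u$ and $-u(\cdot+\pi)$.

For antiperiodic $u$ we have $B(u,0,\eps)=\log(\|u\|_q/\|\cos\|_q)$. For $m=0$ the maximizer in \eqref{F} is antiperiodic. So Theorem \ref{T1}(i) gives
\[
-\log\alpha_n(p,q,q)=\log\|\cos\|_q+\Phi(0).
\]
It remains to study the even function $\Phi$ on $[0,1]$.

\textit{Step 2 (The threshold).} By Lemma \ref{L4}(ii),
\[
\Phi'(m)=4^{-n}m\big(P_n(m,\eps)-4^n\eps L(m)\big),\qquad
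L(m)=\frac{\artanh m}m=\sum_{j\geq0}\frac{m^{2j}}{2j+1}.
\]
The series shows that $L\geq1+m^2/3$ and $L'\geq\frac23mL$ on $[0,1)$. Since $P_n$ is even in $m$, the same lemma gives
\begin{equation}\label{Pm}
|\partial_mP_n|\leq C2^{-n}|m|,\qquad|\partial_\eps P_n|\leq C.
\end{equation}
Hence $\eps\mapsto P_n(0,\eps)-4^n\eps$ is strictly decreasing on $[0,1]$. It is positive at $0$ and negative at $1$. Its only zero $\eps_n$ is $O(4^{-n})$, and therefore
\[
4^n\eps_n=\kappa\,b(\eps_n)^2+O(2^{-n})=\frac{4\kappa}{r^2}+O(2^{-n}).
\]
We set $q_n=1/\eps_n$. The values of $\kappa$ give the stated expansion of $q_n$.

\textit{Step 3 (The case $q\leq q_n$).} Here $\eps\geq\eps_n$, so $4^n\eps$ is bounded below by a positive constant. For $0<m<1$, \eqref{Pm} gives
\[
P_n(m,\eps)\leq4^n\eps+C2^{-n}m^2<4^n\eps L(m).
\]
Thus $m=0$ is the only maximum point of $\Phi$. The two constants are equal, and the minimizer is unique and antiperiodic.

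\textit{Step 4 (The case $q>q_n$).} Now $\eps<\eps_n$, and uniformly in $m$
\begin{equation}\label{Pconst}
P_n(m,\eps)=4^n\eps_n+O(2^{-n}).
\end{equation}
In particular $P_n$ is bounded below by a positive constant. By \eqref{Pm},
\[
\partial_m\log\frac{P_n}L\leq C2^{-n}m-\frac23m<0,\qquad0<m<1.
\]
So $P_n/L$ decreases strictly from $P_n(0,\eps)>4^n\eps$ to $0$. Consequently $\Phi$ increases strictly up to some $m_*\in(0,1)$ and decreases strictly afterwards.

It follows that $\alpha_n(p,q,r)<\alpha_n(p,q,q)$, so the minimizer cannot be antiperiodic. It is unique, because $\pm m_*$ are the only maximum points of $\Phi$. Finally, integrating $\Phi'$ with the help of \eqref{Pconst} gives
\[
\Phi(m)-\Phi(0)=\frac{\eps_nm^2}2-\eps h(m)+O(8^{-n}),
\]
and \eqref{value} follows.
\end{proof}

\end{document}
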